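\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\et}{\textrm{\'et}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\Sha}{\mathrm{III}}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
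\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[Mordell--Weil groups in $\Z_p$-extensions]{Mordell--Weil groups in $\Z_p$-extensions of finitely generated fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finitely generated field of characteristic $p>0$ and $K_\infty/K$ a $\Z_p$-extension ramified along finitely many divisors of a normal projective model of $K$. Assume that $K_\infty/K$ does not come from a subfield of transcendence degree at most one. We prove that $A(K_\infty)$ is finitely generated for every $K$-abelian variety $A$ with good ordinary reduction along the ramified divisors. This answers Mazur's finite generation question for all these extensions. We also prove that the unramified Iwasawa module of $K_\infty\overline{\F}_p$ is finitely generated over $\Z_p$.
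\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$ and a finitely generated field $K$ of characteristic $p$. Let $X$ be a normal projective model of $K$ and let $K_\infty=\bigcup_nK_n$ be a Galois extension of $K$ with group $\Gamma\simeq\Z_p$, where $[K_n:K]=p^n$. \textbf{We assume throughout that the set $\Sigma$ of prime divisors of $X$ ramified in $K_\infty$ is finite.} If $A$ is a $K$-abelian variety, each $A(K_n)$ is finitely generated (\cite{LN59}), and we ask whether this persists in the limit. We show that, when the tower does not come from a curve, the question can be settled through the geometry of the ramification locus, with no use of $L$-functions.

\subsection{Motivation}
In \cite{Maz72}, Mazur raised the problem of the finite generation of Mordell--Weil groups in $\Z_p$-extensions of number fields. He conjectured that it holds in the cyclotomic extension when the reduction at the ramified places is good and ordinary. For elliptic curves over $\Q$ this is a theorem of Kato and Rohrlich (\cite{Kat04,Roh84}), while in anticyclotomic extensions the rank can be infinite (\cite{Cor02,Vat03}). The analogous problem for towers of function fields has been studied by several authors, see e.g. \cite{Ell06,OT09,Tan10,LLTT15,DT26}.

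In characteristic zero, passing from number fields to finitely generated fields produces no new $\Z_p$-extension, by the finiteness theorem of Katz and Lang (\cite{KL81}). In characteristic $p$, wild ramification produces new ones in every dimension, and Mazur's problem takes the following form.

\begin{question}\label{question}
Suppose that $A$ has good ordinary reduction at the generic point of every divisor in $\Sigma$. Is $A(K_\infty)$ finitely generated?
\end{question}

Our main result (Theorem \ref{main}) gives a positive answer for every tower which is not inherited from a global field.

\subsection{Towers which do not descend}
\begin{definition}
The extension $K_\infty/K$ \emph{descends} if $K_\infty=KL_\infty$ for a subfield $L\subseteq K$ of transcendence degree at most one and a $\Z_p$-extension $L_\infty/L$.
\end{definition}

Towers which do not descend exist only if $\dim X\geq2$, and then they are abundant.

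\begin{example}
Take $K=\F_q(x,y)$ and $X=\PP^1\times\PP^1$. Let $\kappa_1,\kappa_2$ be $\Z_p$-valued Galois characters of $\F_q(x)$ and $\F_q(y)$, each ramified at a finite non-empty set of places. The tower cut out by $\kappa_1+a\kappa_2$ descends for at most countably many $a\in\Z_p$. Indeed, $K$ has countably many subfields. If two of these towers descended to the same $L$, both $\kappa_i$ would be unramified at every valuation trivial on $L$. But one of $x,y$, say $x$, is transcendental over $L$, and then a ramified place of $\F_q(x)$ extends to a divisorial valuation of $K$ trivial on $L$.
\end{example}

\subsection{Main results}
\subsubsection{Statements}
\begin{theorem}\label{main}
Assume that $K_\infty/K$ does not descend. If $A$ is a $K$-abelian variety with good ordinary reduction at the generic point of every divisor in $\Sigma$, then $A(K_\infty)$ is finitely generated.
\end{theorem}

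There is no restriction on $p$, on the isogeny factors of $A$, or on the reduction of $A$ at the other points of $X$. The same method controls unramified extensions. Write $k:=\overline{\F}_p$ and let $\mathcal X$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty k$ unramified at all divisorial valuations.

\begin{theorem}\label{mu}
If $K_\infty/K$ does not descend, then $\mathcal X$ is a finitely generated $\Z_p$-module. In particular, $\dim H^1_{\et}(Y,\F_p)$ is bounded as $Y$ runs over the normal proper models of the fields $K_nk$.
\end{theorem}

In the language of Iwasawa theory, $\mathcal X$ is torsion and its $\mu$-invariant is zero.

\subsubsection{Comparison with previous results}
The known results in characteristic $p$ concern towers which descend. The constant $\Z_p$-extension is governed by the Lang--N\'eron theorem, and over a global field its Selmer groups are cotorsion by \cite{OT09}. For ramified towers of global function fields, Tan proved in \cite{Tan10} that the dual Selmer group is finitely generated over $\Z_p[[\Gamma]]$ under the ordinarity assumption. It need not be torsion, by an example of Lai, Longhi, Tan and Trihan (\cite{LLTT15}). Theorem \ref{mu} is false for curves: the $p$-rank grows like $p^n$ as soon as two points ramify (see \cite{Wan19}). We know of no earlier general finite generation theorem for towers which do not descend.

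Over an algebraically closed field of characteristic zero, Dolce and Tropeano recently bounded the rank, modulo the trace, in all abelian covers with fixed branch locus (\cite{DT26}). As they point out, this fails in positive characteristic. The dichotomy in Theorem \ref{mu} can be seen as a wild counterpart of the theorems of Beauville and Arapura (\cite{Bea92,Ara97}), according to which positive dimensional families of complex rank one local systems with non-zero $H^1$ come, up to a torsion twist, from curves.

\begin{remark}
Our arguments say nothing on Question \ref{question} for towers which descend, and in particular for global fields. We also do not know whether the ordinarity assumption in Theorem \ref{main} can be removed.
\end{remark}

\subsection{Strategy}
\subsubsection{\'Etale Kummer classes}
If the rank of $A(K_n)$ is unbounded, we construct a norm compatible family of flat cohomology classes along the tower, and we project it to the \'etale quotient of $A[p^\infty]$. The projection is non-zero because the \'etale Kummer map is injective (\cite{Ros20,Amb23}). We then show that it vanishes on the wild inertia group of \emph{every} ramified divisorial valuation, even those centered where $A$ degenerates or is not ordinary. For this we use a reciprocity law on two-dimensional local rings, in the spirit of \cite{Sai86}, and an argument of Coates and Greenberg on deeply ramified extensions (\cite{CG96}).

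\subsubsection{A local-global principle}
It remains to see that such a class is zero (Proposition \ref{localglobal}). A cocycle defines an affine action, in which every ramified inertia group has exactly one fixed point. We colour the ramified divisors by these points. Kato's refined Swan conductor shows that no connected region of a single colour is negative definite. If the class is non-zero, we can arrange to have three colours, and the Hodge index theorem forces the regions to be fibres of a morphism to a curve. The tower descends to that curve.

\subsection{Organisation of the paper}
Section \ref{sec2} collects what we need on characters, torsors and local fields. In Section \ref{sec3} we deduce Theorems \ref{main} and \ref{mu} from the local-global principle, whose proof occupies Section \ref{sec4}.

\section{Kummer classes and local fields}\label{sec2}
Fix a separable closure $K^s\supseteq K_\infty k$ of $K$ and write $G_E:=\Gal(K^s/E)$ for $K\subseteq E\subseteq K^s$. Set $G:=G_{Kk}$, $\Gamma_n:=\Gal(K_\infty/K_n)$ and $\Lambda:=\Z_p[[\Gamma]]$. Let $\kappa:G_K\to\Gamma$ be the projection and $\gamma$ a topological generator of $\Gamma$. We write $X_n$ and $X_k$ for the normalizations of $X$ in $K_n$ and $Kk$, and we assume that $d:=\dim X\geq2$. The cohomology of group schemes is fppf cohomology. A local field is a finite extension of $\F_p((t))$.

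\subsection{Ramification}
\subsubsection{Ramified valuations}
A valuation $w$ of $K^s$ is \emph{divisorial} if it lies over a prime divisor of some normal model of $K$. Let $P_w\subseteq I_w\subseteq G$ be its wild inertia and inertia groups. We call $w$, or its restriction to a finite extension of $K$ or $Kk$, \emph{ramified} if $\kappa(P_w)=\kappa(I_w)$ is non-trivial. This subgroup of $\Gamma$ is then open, so the notion is not affected by finite extensions of $K$.

\begin{lemma}\label{nonempty}
The group $\pi_1(X_k^{\reg})$ is topologically finitely generated. If $K_\infty/K$ does not descend, then $\Sigma\neq\emptyset$.
\end{lemma}
\begin{proof}
A general linear curve section $C$ of $X_k$ is smooth, projective and contained in $X_k^{\reg}$. Its preimage in every integral finite cover of $X_k$ is connected, so $\pi_1(C)\to\pi_1(X_k^{\reg})$ is surjective. If $\Sigma=\emptyset$, then $\kappa$ factors through $\pi_1(X^{\reg})$ by purity. As $C$ is defined over a finite field, unramified class field theory shows that $\pi_1(C)$ has finite, hence trivial, image in $\Gamma$. So $\kappa(G)=1$ and $K_\infty/K$ is the constant extension.
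\end{proof}

\subsubsection{Swan conductors}\label{kato}
Let $\chi$ be a $\Q_p/\Z_p$-valued Galois character of a function field of characteristic $p$ and $v$ a divisorial valuation. We use the following properties of Kato's Swan conductor $\sw_v(\chi)\in\Z_{\geq0}$ (\cite[Theorem 3.2, Theorem 7.1, Proposition 7.3]{Kat89}).
\begin{enumerate}
\item[(K1)] One has $\sw_v(\chi)=0$ if and only if $\chi$ is unramified at $v$, and $\sw_v(\chi)\geq p\,\sw_v(p\chi)$. If $p\chi=0$, then $\sw_v(\chi)$ is the smallest pole order of an Artin--Schreier representative of $\chi$.
\item[(K2)] Let $D=\sum D_i$ be a simple normal crossing divisor on a smooth $k$-variety $Y$, with $\chi$ unramified on $Y-D$, and put $R:=\sum\sw_{D_i}(\chi)D_i$. If $\sw_{D_i}(\chi)>0$, the refined Swan conductor $\rsw_{D_i}(\chi)$ is a non-zero global section of $\Omega^1_Y(\log D)(R)|_{D_i}$. Its value at the generic point depends only on $\chi$ and on the valuation.
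\end{enumerate}

\subsubsection{Characters of bounded conductor}
Finiteness statements of the following kind are classical. We include a proof because the conductor is only bounded in codimension one, on a singular model.

\begin{lemma}\label{hermite}
Let $Y$ be a normal projective variety of dimension $d\geq2$ over a finite field, $E$ its function field and $\sum n_vv$ an effective Weil divisor. There are finitely many $\chi\in H^1(E,\F_p)$ with $\sw_v(\chi)\leq n_v$ for all prime divisors $v$ of $Y$.
\end{lemma}
\begin{proof}
After enlarging the constant field, choose a finite separable map $Y\to\PP^d$ and identify $E$ with $E_0^r$, where $E_0$ is the function field of $\PP^d$. In coordinates, $u^p-u=Mu^{(p)}-u$ with $M\in\mathrm{GL}_r(E_0)$. Put $\psi(u):=u^{(p)}-M^{-1}u$, so that $H^1(E,\F_p)\simeq E_0^r/\psi(E_0^r)$. By (K1) and weak approximation, there is an effective divisor $B$ on $\PP^d$ such that $\psi$ maps $\cO(B)^r$ to $\cO(pB)^r$ and every $\chi$ as in the statement has a representative in $\cO(pB)^r$ near each point of codimension one.

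Let $f\in E_0^r$ represent such a $\chi$. There are open sets $U_i$, whose union $U$ has complement of codimension at least $2$, and $b_i\in E_0^r$ with $f-\psi(b_i)\in\cO(pB)^r(U_i)$. Comparing pole orders, we see that $b_i-b_j$ is a section of $\cO(B)^r$. We get $\eta\in H^1(U,\cO(B))^r$ with $\psi(\eta)=0$. Since $H^1(\PP^d,\cO(B))=0$, the group $H^1(U,\cO(B))$ embeds in the sum of the local cohomology groups $H^2_x(\cO(B))$ at the points $x\notin U$ of codimension two. The components of $\eta$ generate a submodule of finite length of $H^2_x(\cO)$ which is stable under Frobenius. This submodule is zero: Frobenius is flat on $\cO_x$, so it replaces the annihilator of a class by its Frobenius power. Hence $\eta=0$, and $\chi$ is represented by an element of the finite set $H^0(\PP^d,\cO(pB))^r$.
\end{proof}

\subsubsection{Wild inertia and local fields}
\begin{lemma}\label{arcs}
Let $w$ be a divisorial valuation, $E'/K$ a finite Galois extension and $P$ the image of $P_w$ in $\Gal(E'/K)$. There are a local field $F$ and compatible embeddings $K\subseteq F$, $K^s\subseteq F^s$ such that the inertia group of $F$ has image $P$ in $\Gal(E'/K)$.
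\end{lemma}
\begin{proof}
Put $E:=(E')^P$. Every non-trivial character $P\to\F_p$ is ramified at $w|_E$. Since $P$ is a $p$-group, it suffices to embed $E$ in a local field over which all these characters remain ramified.

Let $x$ be a uniformizer of $w|_E$. Each character is represented by some $c/x^r$, with $r>0$ and $c$ a unit, where either $p\nmid r$ or the residue $\overline c$ is not a $p$-th power. On a model of $E$, choose a closed point $y$ of the divisor of $w$ with regular parameters $x,y_2,\dots,y_d$, at which all the $c$ are units and $d\overline c\neq0$ whenever $p\mid r$. Send $x$ to $t$ and $y_i$ to a series $b_it+\cdots$ with coefficients in a large finite field. If $p\nmid r$, the character remains ramified. If $p\mid r$, the coefficient of $t^{1-r}$ in $c/x^r$ is a non-constant affine function of $(b_i)$. Removing the polar terms of order divisible by $p$ modifies this coefficient only if $r=p=2$, and then by a constant. So for general $(b_i)$ all the characters remain ramified. Finally, choose the higher coefficients so that the $d$ series are algebraically independent. This gives an embedding of $E$.
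\end{proof}

\subsection{Restricting torsors to local fields}
For a normal projective variety $Y$ of dimension $d\geq 2$ over a finite field, with function field $E$, and an $E$-abelian variety $A$, set
$$\Sha(Y,A):=\Ker\Big(H^1(E,A)\to\prod_vH^1(E_v^{\sh},A)\Big),$$
where $v$ runs over the prime divisors of $Y$ and $E_v^{\sh}$ is the fraction field of the strict henselization at $v$.

\begin{proposition}\label{exponent}
For every embedding of $E$ in a local field $F$, the image of $\Sha(Y,A)$ in $H^1(F,A)$ has finite exponent.
\end{proposition}
\begin{proof}
\emph{Step 1: a formal surface.} The valuation of $F$ is centered at a closed point of $Y$, with local ring $O$. Let $\fp:=\Ker(\widehat O\to\cO_F)$. Then $\fp\cap O=0$ and $\cO_F$ is finite over $\widehat O/\fp$, so $\fp$ has height $d-1$. Choose $f_1,\dots,f_{d-2}\in\fp$ inductively, with $f_{i+1}$ outside the non-maximal minimal primes of $(f_1,\dots,f_i)$ and of all the ideals $(f_1,\dots,f_i)+\fq\widehat O$, where $\fq\subset O$ is a prime of height at least $2$. This is possible because these primes are countably many, none of them contains $\fp$, and complete noetherian local rings satisfy countable prime avoidance (\cite{SV85}).

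Let $R$ be the normalization of a component of $\widehat O/(f_1,\dots,f_{d-2})$ through $\fp$. It is a complete normal local domain of dimension two with finite residue field, whose fraction field $Q$ contains $E$. Each height one prime $\fq$ of $R$ lies over a prime of height at most one of $O$. Hence every $\tau\in\Sha(Y,A)$ is trivial over all the fields $Q_\fq^{\sh}$. Let $\fp_1\subset R$ be a prime over $\fp$ and $F_1$ its residue field. Both $F_1$ and $F$ are finite extensions of the residue field of $\fp$, so it suffices to bound the order of $\tau$ over $F_1$.

\emph{Step 2: points of the dual abelian variety.} A neighbourhood of the origin of $A^\vee$ has a presentation $\Spec\,E[t,u]/(u_i-P_i(t,u))_i$, where $t$ consists of $\dim A$ variables and the $P_i$ have no constant or linear term. Choose $g\neq0$ in the maximal ideal of $O$ such that $A$, $A^\vee$ and this chart extend over $O[1/g]$. Rescaling the variables, we may assume that $P_i\in gO[t,u]$. By successive approximation, each $t\in R^{\dim A}$ defines a point $a(t)\in A^\vee(R[1/g])$, which vanishes at any prime containing the entries of $t$ but not $g$. The same procedure identifies $\cO_{F_1}^{\dim A}$ with an open subset of $A^\vee(F_1)$.

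Choose $f\in R$ of order one at $\fp_1$ and such that $(f,g)$ is a system of parameters. Let $\fp_1,\dots,\fp_s$ be the height one primes containing $f$ and put $J:=\bigcap_{i\geq2}\fp_i$. For $t\in J^{\dim A}$ the point $a(t)$ vanishes at $\fp_2,\dots,\fp_s$. As $J$ has open image in $\cO_{F_1}$, the values of these points at $\fp_1$ generate a subgroup of finite index $N$ in the compact group $A^\vee(F_1)$.

\emph{Step 3: reciprocity.} Let $c>0$ kill the component groups of the N\'eron models of $A^\vee_Q$ at the height one primes containing $g$. Fix $t\in J^{\dim A}$ and $\tau\in\Sha(Y,A)$. The extension of $A_Q$ by $\mathbb G_m$ defined by $c\,a(t)$ extends to the N\'eron model $\mathcal A$ of $A_Q$ at each height one prime $\fq$ (\cite[III, Appendix C]{Mil06}). Since $\tau$ is trivial over $Q_\fq^{\sh}$, it comes from an $\mathcal A$-torsor over the henselization of $R_\fq$. Therefore the boundary
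$$\alpha:=\langle\tau,c\,a(t)\rangle\in\Br(Q)$$
extends to the punctured spectrum $U$ of $R$, and it vanishes at $\fp_2,\dots,\fp_s$.

The ring $R$ is finite and free over $R_0:=\F_p[[f,g]]$. The punctured spectrum $U_0$ of $R_0$ has $\Br(U_0)=\Br(R_0)=0$ by purity. Corestriction along $U\to U_0$ commutes with base change (\cite[\S3.8]{CTS21}). The fibre over the prime $(f)$ is the spectrum of $F_1\times\prod_{i\geq2}R_{\fp_i}/(f)$, and $\alpha$ is zero on all the factors except possibly the first. So $\alpha(\fp_1)$ has trivial corestriction to $\F_p((g))$. As corestriction preserves local invariants, $\alpha(\fp_1)=0$.

Thus $c\tau$ is orthogonal to a subgroup of index $N$ of $A^\vee(F_1)$. By local duality for abelian varieties (\cite[Theorem III.7.8]{Mil06}), $Nc\tau$ vanishes over $F_1$.
\end{proof}

\subsection{\'Etale Kummer classes}
For an abelian variety $A$ over a field $E$ of characteristic $p$ and $j\leq\infty$, write
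$$0\to A_j^0\to A[p^j]\to A_j^{\et}\to0$$
for the connected-\'etale sequence, and put $T_p(A):=\varprojlim_jA_j^{\et}(E^s)$. A class $\xi\in H^1(E,A[p^j])$ is \emph{Kummer} if its image in $H^1(E,A)$ is zero. Its image in $H^1(E,A_j^{\et})$ is denoted by $\xi^{\et}$. For finite $j$, the \'etale part of the Kummer class of a point is the fibre over that point of the \'etale covering $A/A_j^0\to A$. In particular, it is unramified at every valuation of good ordinary reduction.

\subsubsection{Finitely generated fields}\label{injectivity}
If $E$ is finitely generated and $A$ is ordinary, the \'etale Kummer map
$$A(E)\otimes\Q\to H^1(E,T_p(A))\otimes\Q$$
is injective. This is a special case of \cite[Theorem 3.1.2(2)]{Amb23}, which for ordinary varieties goes back to \cite[Theorem 1.4]{Ros20}. The group $H^1(E,T_p(A))$ has finite torsion and no non-zero infinitely $p$-divisible element. Hence, for every non-torsion $P\in A(E)$, the image of $P\otimes\Q_p/\Z_p$ in $H^1(E,A_\infty^{\et})$ is non-zero.

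\subsubsection{Local fields}
The next lemma adapts the argument of \cite{CG96} to equal characteristic.

\begin{lemma}\label{norms}
Let $F_\infty=\bigcup F_n$ be a totally ramified $\Z_p$-extension of a local field $F$, let $A$ be an $F$-abelian variety and $j<\infty$. If $\xi\in H^1(F,A[p^j])$ is, for every $n$, the corestriction of a Kummer class $\xi_n$ over $F_n$, then $\xi^{\et}=0$.
\end{lemma}
\begin{proof}
First, the completion $\widehat F_\infty$ is perfect. Indeed, expanding a uniformizer of $F_n$ in a uniformizer of $F_{n'}$ shows that it is a $p$-th power modulo the different of $F_{n'}/F_n$. The valuation of this different tends to infinity with $n'$, because the upper ramification breaks form an increasing sequence of integers.

Let $B\subseteq A^\vee[p^j]$ be the Cartier dual of $A_j^{\et}$ and let $u\in H^1(F,B)$. As $B$ is infinitesimal, $u$ is trivial over $\widehat F_\infty$. The induced $A^\vee$-torsor is smooth, so by Hensel's lemma it has a point over some $F_n$. Hence $u|_{F_n}$ is orthogonal to the Kummer classes of $A$, and
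$$\langle\xi^{\et},u\rangle_F=\langle\xi_n,u|_{F_n}\rangle_{F_n}=0.$$
We conclude by local flat duality (\cite[Theorem III.6.10]{Mil06}).
\end{proof}

\section{On the finite generation of $A(K_\infty)$}\label{sec3}
Here we prove Theorems \ref{main} and \ref{mu}, granting Proposition \ref{localglobal}. Its proof is geometric and independent of this section, so we postpone it to Section \ref{sec4}.

\subsection{Notation and the local-global principle}\label{notation}
Identify $\F_p[[\Gamma]]$ with $\F_p[[S]]$ by $\gamma=1+S$. Let $T$ be a continuous $\F_p$-representation of $G$ of finite dimension $\delta$ and set
$$\TT:=T\otimes\F_p[[S]]\subseteq\VV:=T\otimes\F_p((S)),$$
where $g\in G$ acts by $g\otimes\kappa(g)^{-1}$. If $\kappa(g)\notin\Gamma_{m+1}$, the eigenvalues of $g-1$ have the form $\lambda(1+S)^a-1$ with $\lambda\in k^\times$ and $a\notin p^{m+1}\Z_p$. Their valuations are at most $p^m$. So $g-1$ is invertible on $\VV$ and
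\begin{equation}\label{estimate}
(g-1)^{-1}\TT\subseteq S^{-\delta p^m}\TT.
\end{equation}
A cocycle $z$ defines an affine action $g*x:=gx+z(g)$, and it is trivial on a subgroup exactly when this subgroup has a fixed point. An element $g$ with $\kappa(g)\neq1$ has a unique fixed point in $\VV$.

\begin{proposition}\label{localglobal}
If $K_\infty/K$ does not descend, the restriction map
$$H^1(G,\VV)\to\prod_wH^1(P_w,\VV)$$
is injective, where $w$ runs over the ramified divisorial valuations.
\end{proposition}

Until the end of Section \ref{conclusion} we keep the assumptions of Theorem \ref{main}. By Lemma \ref{nonempty}, $\Sigma\neq\emptyset$, so $A$ is ordinary. Fix $m$ such that $\Gamma_m\subseteq\kappa(I_w)$ for all $w$ over $\Sigma$.

\subsection{Preliminaries}
\subsubsection{Reduction to a bound on the rank}\label{reduction}
For $w$ over $\Sigma$, the group $I_w$ acts trivially on the torsion of $A(\overline K)$, since the reduction is good and ordinary. So the torsion of $A(K_\infty)$ lies in $A(K_m)$ and has finite order $e$. Suppose that $A(K_\infty)\otimes\Q=A(K_n)\otimes\Q$. Then $(\gamma^{p^n}-1)P$ is torsion for every $P\in A(K_\infty)$, so $eA(K_\infty)\subseteq A(K_n)$ and $A(K_\infty)$ is finitely generated. It is therefore enough to bound the rank of $A(K_n)$.

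\subsubsection{The Iwasawa module of points}
Let $\mathcal S:=A(K_\infty)\otimes\Q_p/\Z_p\subseteq H^1(K_\infty,A[p^\infty])$ and let $\mathcal S^{\et}$ be its image in $H^1(K_\infty,A_\infty^{\et})$. Write $M^{\et}\subseteq M$ for the Pontryagin duals of $\mathcal S^{\et}$ and $\mathcal S$.

\begin{lemma}\label{fingen}
The $\Lambda$-module $M$ is finitely generated.
\end{lemma}
\begin{proof}
The group $\mathcal S[p]$ is a quotient of $A(K_\infty)/p$ by a finite group. By Nakayama's lemma it suffices to show that $(A(K_\infty)/p)^\Gamma$ is finite. As $\Gamma$ has cohomological dimension one, this follows if only finitely many $\xi\in H^1(K,A[p])$ become Kummer over $K_\infty$. Choose a finite Galois extension $E/K$ over which $A_1^0$ and $A_1^{\et}$ are powers of $\mu_p$ and $\Z/p$, and let $Y$ be the normalization of $X$ in $E$. Restriction to $E$ has finite kernel, so we consider the classes $\xi|_E$.

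Let $v$ be a prime divisor of $Y$. If $v$ is not over $\Sigma$, then $\xi$ is Kummer over $E_v^{\sh}$. So $\xi^{\et}$ is unramified at $v$ when the reduction is good and ordinary. At each of the finitely many other such $v$, its conductor is bounded independently of $\xi$. Indeed, $A/A_1^0\to A$ is given by Artin--Schreier equations on a finite affine covering of $A_E$, and by properness $A(E_v^{\sh})$ is a finite union of bounded subsets of these affine opens (\cite[\S1.1]{BLR90}). If $v$ is over $\Sigma$, then $\xi^{\et}$ is trivial over $E_v^{\sh}K_\infty$. This leaves finitely many possibilities for its restriction to inertia. By Lemma \ref{hermite}, there are finitely many classes $\xi^{\et}|_E$.

Suppose now that $\xi^{\et}|_E=0$, so that $\xi|_E$ lifts to $\beta\in H^1(E,A_1^0)=(E^\times/p)^{\dim A}$. Let $V\subseteq Y$ be a regular dense open subset, avoiding $\Sigma$, on which $A$ extends to an ordinary abelian scheme. For a prime divisor $v$ of $V$, the class $\xi$ extends to $\cO_v^{\sh}$, and there it lifts to $A_1^0$. Two lifts over $E_v^{\sh}$ differ by the boundary of a point of $A_1^{\et}(E_v^{\sh})=A_1^{\et}(\cO_v^{\sh})$, so $\beta$ also extends to $\cO_v^{\sh}$. Hence the divisors of the components of $\beta$ are divisible by $p$ on $V$, that is, $\beta\in H^1(V,\mu_p)^{\dim A}$. This group is finite, because $\cO(V)^\times$ and $\mathrm{Pic}(V)$ are finitely generated (see \cite{Kah06}).
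\end{proof}

\begin{lemma}\label{nontorsion}
If the rank of $A(K_n)$ is unbounded, then $M^{\et}$ is not $\Lambda$-torsion.
\end{lemma}
\begin{proof}
Otherwise, some $\lambda\neq0$ in $\Lambda$ kills both $\mathcal S^{\et}$ and $A_\infty^{\et}(K_\infty)$. By inflation-restriction, $\lambda^2$ kills the image of $A(K_n)\otimes\Q_p/\Z_p$ in $H^1(K_n,A_\infty^{\et})$ for all $n$. If the rank increases from $K_{n-1}$ to $K_n$, there is a non-torsion $P\in A(K_n)$ killed by the cyclotomic polynomial $\Phi_{p^n}(\gamma)$. By Section \ref{injectivity}, the ideal $(\lambda^2,\Phi_{p^n}(\gamma))$ kills a non-zero divisible group, so it contains no power of $p$. Hence $\Phi_{p^n}(\gamma)$ divides $\lambda$, which happens only for finitely many $n$.
\end{proof}

\subsection{A norm compatible family}
Consider the $\Lambda$-module $\varprojlim_{n,j}H^1(K_n,A[p^j])$, whose transition maps are corestriction and the maps induced by $p:A[p^{j+1}]\to A[p^j]$. By Shapiro's lemma, an element $z=(z_{n,j})$ has an \'etale part
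$$z^{\et}\in\varprojlim_{n,j}H^1(K_n,A_j^{\et})=H^1(G_K,T_p(A)\otimes\Lambda).$$

\begin{proposition}\label{family}
If the rank of $A(K_n)$ is unbounded, there is a $z$ such that $z^{\et}\neq0$ and, for all $n\geq m$ and all $j$, the image $\tau_{n,j}$ of $z_{n,j}$ in $H^1(K_n,A)$ lies in $\Sha(X_n,A)$.
\end{proposition}
\begin{proof}
By Lemmas \ref{fingen} and \ref{nontorsion}, some linear form $M\to\Lambda$ is non-zero on $M^{\et}$. Dually, we get an equivariant map $\phi:C^0(\Gamma,\Q_p/\Z_p)\to\mathcal S$ with non-zero image in $\mathcal S^{\et}$. The source is divisible by every non-zero element of $\Lambda$, so no such element kills this image. It is generated by the functions $e_{n,j}:=p^{-j}\mathbf 1_{\Gamma_n}$.

The map $H^1(K_n,A[p^\infty])\to H^1(K_\infty,A[p^\infty])^{\Gamma_n}$ is surjective, and its kernel is finite and killed by the integer $e$ of Section \ref{reduction}. So $e\,\phi(e_{n,j})$ has a finite non-empty set of preimages in $H^1(K_n,A[p^j])$. These sets form a projective system; take $z$ in the limit. Then $z^{\et}$ is not $\Lambda$-torsion and each $z_{n,j}$ becomes Kummer over $K_\infty$. Both properties are preserved when $z$ is multiplied by a non-zero element of $\Lambda$. The second one gives the required condition at the divisors not over $\Sigma$.

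Let $w$ be over $\Sigma$ and, for $n\geq m$, let $E_n$ be the henselization of $K_n$ at $w$. The group $\Gal(E_{n'}/E_n)=\Gamma_n/\Gamma_{n'}$ equals its inertia subgroup, so the residue extensions are purely inseparable. The module $A_j^{\et}$ is unramified, and $z_{n,j}^{\et}$ becomes unramified over $K_\infty$. Thus its restriction to the inertia group of $E_n$ is a homomorphism factoring through $\Gamma_n$. A lift of $\gamma^{p^m}$ to $I_w$ acts trivially on such homomorphisms. After replacing $z$ by $(\gamma^{p^m}-1)z$, all the $z_{n,j}^{\et}$ with $n\geq m$ are unramified at $w$. An unramified class over $E_{n+j}$ is the restriction of a class over $E_n$, so its corestriction is a multiple of $p^j$. Hence $z_{n,j}^{\et}|_{E_n}=0$.

So $z_{n,j}|_{E_n}$ lifts to $\beta\in H^1(E_n,A_j^0)$. By Kummer theory, the obstruction to extending $\beta$ to the strict henselization $\cO^{\sh}$ is its valuation, which is a Galois invariant element of
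$$\Hom(\mu_{p^j},A_j^0)=\Hom(T_p(A_w^\vee),\Z/p^j).$$
Here $A_w$ is the reduction of $A$ over the residue field of $E_m$. The Galois coinvariants of $T_p(A_w^\vee)$ are finite, since by the Weil bounds a Frobenius element does not have the eigenvalue $1$. Multiplying $z$ by a power of $p$ independent of $n$, $j$ and $w$, we may thus assume that $\beta$ extends. Since $H^1(\cO^{\sh},A)=0$, this gives the condition at $w$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{conclusion}
Suppose that the rank is unbounded and take $z$ as in Proposition \ref{family}. Put $\mathbf T:=T_p(A)\otimes\Lambda$, with finite quotients $\mathbf T_{n,j}:=A_j^{\et}(K^s)\otimes\Z_p[\Gamma/\Gamma_n]$. Choose a cocycle representing $z^{\et}$ and consider the associated affine action of $G_K$ on $\mathbf T$.

\subsubsection{Vanishing over local fields}
Let $K\subseteq F$ be an embedding in a local field, extended to the separable closures, such that $K_\infty F/F$ is ramified. Take $n\geq m$ so large that the inertia group of $K_nF$ surjects onto $\Gamma_n$. Since $p\,\tau_{n,j+1}=\tau_{n,j}$, Proposition \ref{exponent} shows that every $\tau_{n,j}$ vanishes over $K_nF$. The same holds at all higher levels, so Lemma \ref{norms} gives $z^{\et}_{n,j}|_{K_nF}=0$. This also applies to the $\Gamma$-conjugates of $z$. By Shapiro's lemma, the absolute Galois group of $F$ has a fixed point in every $\mathbf T_{n,j}$.

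\subsubsection{Vanishing on wild inertia}
Let $w$ be any ramified divisorial valuation and fix $n,j$. Let $E'/K$ be a finite Galois extension through which the affine action on $\mathbf T_{n,j}$ factors, and which contains a layer of $K_\infty$ ramified at $w$. The local field given by Lemma \ref{arcs} is of the kind just considered, so $P_w$ has a fixed point in $\mathbf T_{n,j}$. By compactness, $P_w$ has a fixed point $x_w\in\mathbf T$. It is unique, because $g-1$ is injective on $\mathbf T/p$, hence on $\mathbf T$, for $g\in P_w$ with $\kappa(g)\neq1$. In particular $x_{gw}=g*x_w$ for $g\in G_K$.

\subsubsection{Conclusion}
Changing the cocycle by a coboundary, we may assume that $x_{w_0}=0$ for some $w_0$. Then $z^{\et}(g)=x_{gw_0}$, so the $x_w$ are not all zero. Divide the cocycle by the largest power of $p$ dividing all the $x_w$ and reduce modulo $p$. We get a cocycle with values in the module $\VV$ attached to $T:=T_p(A)/p$, for which every ramified $P_w$ has a fixed point, and these points are not all equal. By Proposition \ref{localglobal}, $G$ has a fixed point, which by uniqueness is equal to each of them. This contradiction proves Theorem \ref{main}.\qed

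\subsection{Proof of Theorem \ref{mu}}
By Lemma \ref{nonempty}, $\Gamma':=\kappa(G)$ is open in $\Gamma$. Put $H:=G_{K_\infty k}$ and choose a splitting $G=H\rtimes\Gamma'$. A $\Gamma'$-invariant character $\mathcal X\to\F_p$ extends to a character of $G$ vanishing on all the $I_w\cap H$. The extension is unramified at the prime divisors of $X_k$ not over $\Sigma$, and there are $p$ possibilities for its restriction to inertia at each of the others. By purity and Lemma \ref{nonempty}, there are finitely many such characters. So $\mathcal X$ is finitely generated over $\Z_p[[\Gamma']]$.

If $\mathcal X/p$ were infinite, there would be a non-zero continuous equivariant homomorphism $\phi:\mathcal X\to\VV$, where $\VV$ is attached to the trivial representation $T=\F_p$. Then $z(h\sigma):=\phi(h)$, for $h\in H$ and $\sigma\in\Gamma'$, is a cocycle. It is not a coboundary, since $H$ acts trivially on $\VV$. For $w$ ramified, the affine action of $P_w$ factors through the procyclic group $\kappa(P_w)$, so it has a fixed point. This contradicts Proposition \ref{localglobal}. Hence $\mathcal X/p$ is finite and $\mathcal X$ is finitely generated over $\Z_p$. For the last assertion, note that the kernel of $H^1_{\et}(Y,\F_p)\to\Hom(\mathcal X,\F_p)$ has order at most $p$.\qed

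\section{The local-global principle}\label{sec4}
\subsection{Statement}
We keep the notation of Section \ref{notation}. Let $z:G\to\VV$ be a continuous cocycle which is not a coboundary, and suppose that $P_w$ has a fixed point $x_w$ for every ramified divisorial $w$. To prove Proposition \ref{localglobal}, we have to show that $K_\infty/K$ descends. By Lemma \ref{nonempty}, we may assume that $\Sigma\neq\emptyset$.

\subsection{Preliminary reductions}
\subsubsection{The orbit of a fixed point}
By uniqueness, $x_{gw}=g*x_w$ for $g\in G$. In particular the decomposition group of $w$ in $G$ fixes $x_w$. Choose $w_0$ over $\Sigma$. Multiplying $z$ by a power of $S$, we may assume that $z(G)\subseteq\TT$ and $x_{w_0}\in\TT$. The orbit $G*x_{w_0}\subseteq\TT$ is infinite. Otherwise $x_{w_0}$ would be the unique fixed point of an open normal subgroup, hence fixed by $G$. From now on, $j$ is an integer so large that this orbit has at least three classes modulo $S^j\TT$.

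\subsubsection{Models and colours}
A \emph{model of level $j$} is a smooth projective $k$-variety $Y$ over $X_k$, whose function field $E\subseteq K^s$ is finite over $Kk$, together with a simple normal crossing divisor $D=\sum D_i$, such that:
\begin{enumerate}
\item $\kappa|_{G_E}$ factors through $\pi_1(Y-D)$;
\item the affine action of $G_E$ on $\TT/S^j\TT$ is trivial.
\end{enumerate}
By \cite[Theorem 4.1]{dJ96}, there are models of level $j$ dominating any finite collection of projective models of finite subextensions of $K^s/Kk$.

Fix such a model. The \emph{colour} of a ramified divisorial valuation $v$ of $E$ is the $G_E$-orbit of $x_w$ in $\VV/S^j\TT$, for $w$ over $v$. Each $w\in Gw_0$ is centered at a component of $D$, whose colour is the single class of $x_w$. So at least three colours occur among the components of $D$.

\subsection{The crossing of two colours}
Let $Z$ be a connected component of $D_1\cap D_2$, where $D_1$ and $D_2$ are ramified. Let $O$ be the local ring of $Y$ at the generic point of $Z$ and let $x,y\in O$ be equations of $D_1,D_2$. For real $a,b\geq0$, not both zero, write $v_{a,b}$ for the monomial valuation of $O$ with $v_{a,b}(x)=a$ and $v_{a,b}(y)=b$. Put $v_u:=v_{1-u,u}$ for $u\in[0,1]$. The valuation $v_u$ is divisorial for rational $u$, and $u\mapsto v_u(f)$ is continuous for each $f\in E^\times$.

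\subsubsection{Variation of the colour}
The following is an algebraic form of a standard property of finite covers of Berkovich curves.

\begin{lemma}\label{decomposition}
Let $E'/E$ be a finite Galois extension, $t\in[0,1]$, and $\Delta\subseteq\Gal(E'/E)$ the stabilizer of an extension $W$ of $v_t$. For every $u$ close enough to $t$, some extension of $v_u$ has stabilizer contained in $\Delta$. If $t$ is irrational, some extension has stabilizer equal to $\Delta$.
\end{lemma}
\begin{proof}
Let $u_i\to t$ and let $w_i$ extend $v_{u_i}$. For $h\in E'^\times$, the Newton polygon of its minimal polynomial shows that $w_i(h)$ is bounded. As $E'$ is countable, a subsequence of $(w_i)$ converges pointwise to an extension of $v_t$, which after conjugation is $W$. An automorphism which moves $W$ moves $w_i$ for large $i$. This proves the first assertion.

Let $t$ be irrational. Normalize $O$ in $E'$, resolve by repeated normalized blow-ups of the singular points (\cite{Lip78}), and then blow up the center of $W$ enough times. As $W$ is not discrete, this center is always a closed point. We obtain a $\Delta$-stable regular local ring, with parameters $x',y'$, in which $x$ and $y$ are monomials up to units. Since $W(x)/W(y)$ is irrational, the matrix of exponents has non-zero determinant and $W(x')\neq W(y')$. So $\Delta$ preserves each of the ideals $(x')$ and $(y')$, hence every monomial valuation $w$ in $x',y'$.

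Take $w$ with positive weights and $w(xy)=1$. Then $u:=w(y)$ runs through an open interval containing $t$. If $u$ is irrational, distinct monomials in $x,y$ have distinct values, so $w|_E=v_u$. By continuity this holds on the whole interval. Thus some extension of $v_u$ has stabilizer containing $\Delta$, and we conclude by comparing orders with the first assertion.
\end{proof}

\begin{lemma}\label{samecolour}
Suppose that there is an $m$ such that $\kappa(P_w\cap G_E)\not\subseteq\Gamma_{m+1}$ for all $w$ over the valuations $v_u$, $u\in[0,1]\cap\Q$. Then $D_1$ and $D_2$ have the same colour.
\end{lemma}
\begin{proof}
Put $c:=\delta p^m$. By (\ref{estimate}), all these $x_w$ lie in $S^{-c}\TT$. Choose a finite Galois extension $E'/E$ such that the affine action of $G_{E'}$ on $S^{-c}\TT/S^{j+c}\TT$ is trivial. Let $w,w'$ be two of these valuations, and suppose that the decomposition group of $w$ in $\Gal(E'/E)$ is contained in that of $w'$. An element $g\in P_w\cap G_E$ with $\kappa(g)\notin\Gamma_{m+1}$ fixes $x_w$, and it fixes $x_{w'}$ modulo $S^{j+c}\TT$. By (\ref{estimate}), $x_w\equiv x_{w'}$ modulo $S^j\TT$.

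By Lemma \ref{decomposition}, every $t\in[0,1]$ therefore has a neighbourhood on whose rational points the colour is constant. We conclude by the connectedness of $[0,1]$.
\end{proof}

\subsubsection{Variation of the Swan conductor}
Let $\chi_n:G_E\to\Q_p/\Z_p$ be the composite of $\kappa$ with the character sending $\gamma$ to $p^{-n}$, and put $r_{n,i}:=\sw_{D_i}(\chi_n)$. For coprime integers $a,b\geq0$, let $s_n(a,b)$ be the Swan conductor of $\chi_n$ at $v_{a,b}$, and extend $s_n$ to $\Q_{\geq0}^2$ by homogeneity. By (K1), $s_{n+1}\geq p\,s_n$. The next lemma and inequality (\ref{almostnef}) are rank one forms of the convexity and subharmonicity properties studied by Kedlaya in \cite{Ked11}.

\begin{lemma}\label{convex}
The function $s_n$ extends to a continuous convex function on $\R_{\geq0}^2$. If $r_{n,1}>0$ and $e_{n,Z}$ is the order of vanishing of $\rsw_{D_1}(\chi_n)$ along $Z$, then
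\begin{equation}\label{linearbound}
s_n(a,b)\geq a\,r_{n,1}+b\,(r_{n,2}-e_{n,Z}).
\end{equation}
\end{lemma}
\begin{proof}
We work near the generic point of $Z$. Successive blow-ups of the crossings correspond to regular subdivisions of $\R_{\geq0}^2$, and any finite set of rational rays appears in one of them. On such a blow-up, the sheaf of logarithmic differentials is the pullback of $\Omega^1_Y(\log D)$. Let $\nu$ be the primitive vector of an interior ray and $\nu_-,\nu_+$ its neighbours, so that $\nu_-+\nu_+=c\nu$ for an integer $c$. The divisor of $\nu$ is a $\PP^1$-bundle over $Z$, on whose fibres the logarithmic differentials are trivial. If $s_n(\nu)>0$, then by (K2) the Swan divisor has non-negative degree on a general fibre, that is,
$$s_n(\nu_-)+s_n(\nu_+)-c\,s_n(\nu)\geq0.$$
This is clear if $s_n(\nu)=0$. Hence $s_n$ is convex on rational points.

Now take a subdivision in which the neighbour of $(1,0)$ is $(N,1)$. The strict transform of $D_1$ maps isomorphically to $D_1$, and the local equations at its crossing are $x':=x/y^N$ and $y$. Since $x^{-r_{n,1}}y^{-r_{n,2}}=x'^{-r_{n,1}}y^{-Nr_{n,1}-r_{n,2}}$, the regularity of $\rsw_{D_1}(\chi_n)$ on the blow-up gives $s_n(N,1)\geq Nr_{n,1}+r_{n,2}-e_{n,Z}$. As $N$ is arbitrary, convexity gives (\ref{linearbound}).

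Convexity also gives a continuous extension to the interior, which is upper semicontinuous on the two boundary rays. Lower semicontinuity at $(1,0)$ follows from (\ref{linearbound}) if $r_{n,1}>0$ and is clear otherwise. The other ray is symmetric.
\end{proof}

\subsubsection{Cuts}
We call $Z$ a \emph{cut} if $D_1$ and $D_2$ have different colours. In this case the $s_n$ have a common zero $(a,b)$ on the segment $a+b=1$. Indeed, their zero sets are compact and decreasing, and they are non-empty by Lemma \ref{samecolour} and (K1). Since $D_1$ and $D_2$ are ramified, $a,b>0$. The ratio $a/b$ may be irrational. Set
$$\theta_{1,Z}:=a/b,\qquad\theta_{2,Z}:=b/a.$$
For large $n$, inequality (\ref{linearbound}) gives
\begin{equation}\label{cutbound}
e_{n,Z}\geq r_{n,2}+\theta_{1,Z}\,r_{n,1}.
\end{equation}

\subsection{Construction of the fibration}
Join two ramified components of $D$ if they meet and have the same colour. A \emph{cluster} is a connected component of the resulting graph. There are at least three clusters. The last step of the next proof, from disjoint divisors to a fibration, is well known (see \cite{Tot00,BPS16}).

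\begin{proposition}\label{fibration}
There is a surjective morphism $f:Y\to C$ onto a smooth curve, with connected fibres, such that the union of the components of each cluster is a set-theoretic fibre of $f$.
\end{proposition}
\begin{proof}
Fix an ample divisor $H$ on $Y$. Write $(B\cdot B'):=B\cdot B'\cdot H^{d-2}$ for divisors $B,B'$, and $\deg Z:=Z\cdot H^{d-2}$. By the Hodge index theorem, this form on $N^1(Y)_\R$ is non-degenerate with exactly one positive direction. The same is true of the orthogonal sum
$$N^1(Y)_\R\oplus\bigoplus_{Z\text{ cut}}\R\,\epsilon_Z,\qquad(\epsilon_Z\cdot\epsilon_Z):=-\deg Z,$$
which plays the role of a blow-up of the cuts with real weights. For $D_i$ ramified, put
$$\widetilde D_i:=D_i-\sum_{Z\subseteq D_i\text{ cut}}\sqrt{\theta_{i,Z}}\;\epsilon_Z,$$
and extend this notation linearly. A cut lies on exactly two components, and its two numbers $\theta$ have product $1$. Hence $(\widetilde D_i\cdot\widetilde D_{i'})=0$ whenever $D_i$ and $D_{i'}$ are in different clusters.

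Let $\cC$ be a cluster and $D_1\in\cC$. Put $R_n:=\sum_ir_{n,i}D_i$ and let $R_{n,\cC}$ be its part supported on $\cC$. Embed $\Omega^1_Y(\log D)$ as a subbundle of a sum of copies of $\cO(cH)$. For large $n$, (K2) gives a non-zero section of $\cO(R_n+cH)|_{D_1}$ vanishing to order at least $e_{n,Z}$ along each cut $Z\subseteq D_1$. Therefore
$$\sum_{Z\subseteq D_1\text{ cut}}e_{n,Z}\deg Z\leq(R_n\cdot D_1)+c\,(H\cdot D_1).$$
A component outside $\cC$ which meets $D_1$ either is unramified or meets it along cuts. Inserting (\ref{cutbound}), the contributions of these components cancel, and we get
\begin{equation}\label{almostnef}
(\widetilde R_{n,\cC}\cdot\widetilde D_1)\geq-c\,(H\cdot D_1).
\end{equation}
The right hand side is independent of $n$, while $(R_{n,\cC}\cdot H)\to\infty$ by (K1). Let $B_\cC$ be a limit point of $R_{n,\cC}/(R_{n,\cC}\cdot H)$. It is an effective $\R$-divisor supported on $\cC$, with $(B_\cC\cdot H)=1$ and $(\widetilde B_\cC\cdot\widetilde D_i)\geq0$ for all $D_i\in\cC$.

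The vectors $\widetilde B_\cC$ thus have non-negative square and are pairwise orthogonal. By the signature of the form they are proportional, hence equal. A cut involves only two clusters and there are at least three, so the coefficient of each $\epsilon_Z$ in this common vector is zero. Consequently no component of $B_\cC$ contains a cut, and $B_\cC$ is disjoint from every ramified component outside $\cC$. Moreover, the $B_\cC$ are numerically equivalent.

Numerical equivalence of the $B_\cC$ is a system of rational linear equations in their coefficients. So we may replace them by numerically equivalent effective integral divisors with the same supports. Numerically trivial line bundles over $\overline{\F}_p$ are torsion, so we may also assume that they are linearly equivalent. Two of them define a morphism $Y\to\PP^1$; let $f:Y\to C$ be its Stein factorization. Every $B_\cC$ is the pullback of a divisor on $C$. Every ramified component misses some $B_\cC$, hence is contracted by $f$. So each cluster, being connected, lies in a single fibre, and it fills this fibre because it supports $B_\cC$.
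\end{proof}

\subsection{End of the proof}
For a model $Y$ with fibration $f:Y\to C$, let $\Omega_Y$ be the field of the elements of $K^s$ algebraic over $k(C)$.

We claim that $\Omega_Y$ is independent of $Y$ and $j$, and stable under $G_K$. Let $\sigma\in G_K$. Since $\kappa$ is invariant under conjugation, $\sigma f:\sigma Y\to\sigma C$ contracts all the ramified divisors of the conjugate variety $\sigma Y$. Let $Y'$ be any model dominating $\sigma Y$, with fibration $f':Y'\to C'$. By purity on $\sigma Y$, the ramified divisors of $Y'$ map into those of $\sigma Y$. So $Y'\to\sigma C$ contracts a fibre of $f'$. A general fibre of $Y'\to\sigma C$ misses that fibre, so its components are contracted by $f'$. Hence the image of $Y'$ in $C'\times\sigma C$ is a curve, and $\Omega_{Y'}=\sigma\Omega_Y$. Since $Y'$ can be chosen to dominate two given conjugates of models, the claim follows. Call this field $\Omega$.

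Let $N\subseteq G$ be the kernel of the action of $G_K$ on $\Omega$. If $\sigma\in N$ and $w\in Gw_0$, then $w$ and $\sigma w$ agree on $\Omega$. On a model of level $j$, their centers lie in the same fibre of $f$. By Proposition \ref{fibration} they have the same colour, that is,
$$\sigma*x_w\equiv x_w\pmod{S^j\TT}.$$
As $j$ is arbitrarily large, $\sigma$ fixes every point of the infinite set $G*x_{w_0}$. This forces $\kappa(\sigma)=1$.

So $\kappa$ factors through $G_K/N=\Gal(\Omega/L)$, where $L:=\Omega\cap K$ has transcendence degree one. Hence $K_\infty/K$ descends, and Proposition \ref{localglobal} is proved.\qed

\end{document}
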